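\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Par}[Th]{}
\numberwithin{equation}{section}

\newcommand\ger{\mathfrak}
\newcommand\cl{\mathcal}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\U{\mathfrak U}
\newcommand\eps{\varepsilon}
\newcommand\Dual[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\id{id}

\title[The Paley--Wiener theorem for symmetric superspaces]{The Paley--Wiener theorem for vector bundles\\ on Riemannian symmetric superspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

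\begin{document}

\begin{abstract}
Let $\cl X=\cl G/\cl K$ be a Riemannian symmetric superspace of non-compact type and of arbitrary rank. We determine the image, under the Helgason--Fourier transform, of the compactly supported smooth sections of any homogeneous vector bundle on $\cl X$. No invariance or finiteness under $\cl K$ is assumed. The image is described by exponential type, Weyl group equivariance, and one condition of rank one for each wall of the restricted root system. For superfunctions on six classical series, we give these conditions in closed form.

We also prove a support theorem. As applications, we obtain a Harish-Chandra isomorphism for vector bundles and a global solvability theorem for invariant differential operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of non-compact type, $G=NAK$ an Iwasawa decomposition, and $\eps_\mu(naK)=a^\mu$. The \emph{Fourier transform} of $f\in\cl C_c^\infty(X)$ is
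\begin{equation}\label{eq:classft}
\hat f(\mu,g)=\int_Xf(x)\,\eps_\mu(g^{-1}x)\,dx\qquad(\mu\in\ger a^*_\C,\ g\in G)\ .
\end{equation}
Helgason's Paley--Wiener theorem \cite{H73} describes its image. The transforms are entire in $\mu$, with an exponential type that records the support of $f$. Apart from their homogeneity in $g$, the only other condition on them is that
\begin{equation}\label{eq:classsym}
\lambda\longmapsto\int_K\hat f(\lambda+\varrho,gk)\,dk
\end{equation}
be invariant under the Weyl group. Helgason deduced that every non-zero invariant differential operator maps $\cl C^\infty(X)$ onto itself.

For sections of vector bundles, Weyl group symmetry is not enough. The theorems of Arthur \cite{Ar} and Delorme \cite{De} describe the image by \emph{all} linear relations which hold between the derivatives of the principal series.

\medskip\noindent
On a symmetric superspace $\cl X=\cl G/\cl K$, the invariant Berezin integral of Alldridge and Hilgert \cite{AH} gives a meaning to \eqref{eq:classft}. Helgason's method, however, does not carry over. The volume of $\cl K$ is usually zero, and its representations are not semi-simple, so one cannot reduce to invariant functions or decompose into $\cl K$-types. Moreover, most odd roots define no reflection, and \eqref{eq:classsym} says nothing about them.

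We prove the Paley--Wiener theorem for all homogeneous vector bundles on all symmetric superspaces of non-compact type. Each chamber $C$ of the restricted root system gives a transform $\hat f_C$. The main result (Theorem \ref{th:main}) states that an equivariant collection $(F_C)$ of exponential type is a Fourier transform if and only if this is so on the subspaces of rank one attached to the walls. It rests on a second description, valid in every rank, by a symmetry condition and finitely many residue conditions (Theorem \ref{th:descent}). This also yields the analogue of the Arthur--Delorme theorem (Corollary \ref{cor:ac}).

For superfunctions on six classical series, the conditions become explicit (Theorem \ref{th:explicit}). An even wall contributes Helgason's symmetry. An odd root $\alpha$ which separates adjacent chambers $C$ and $C'$ contributes
\begin{equation}\label{eq:introodd}
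\begin{aligned}
F_C(\mu,g;\Delta_\alpha)&=\Dual\mu\alpha\,F_{C'}(\mu+2\alpha,g)&&\text{for all }\mu\ ,\\
F_C(\mu,g)&=F_{C'}(\mu,g)&&\text{if }\Dual\mu\alpha=0\ ,
\end{aligned}
\end{equation}
where $\Delta_\alpha$ is a product of two odd derivatives. Further results are a support theorem which uses only one point of the boundary (Theorem \ref{th:support}), a Harish-Chandra isomorphism for bundles (Theorem \ref{th:hc}), and the generalisation of Helgason's solvability theorem (Theorem \ref{th:solv}).

\medskip\noindent
The integration theory of \cite{AH} was designed for harmonic analysis on symmetric superspaces, a subject begun by Zirnbauer \cite{Z91,Z96}. Since then, the Harish-Chandra isomorphism for scalar operators has been studied by Alldridge \cite{Al} and by Reif, Sahi, Serganova and Sherman \cite{RSSS}. Alldridge and Schmittner \cite{AS} computed the $c$-function. Spherical functions and the Fourier transform in rank one are treated by Alldridge and Palzer \cite{AP,Pa}. We use the non-compact real forms of \cite{Al}, but drop the hypothesis of `even type' made there. The real forms with a compact factor which occur in \cite{Z96} are not considered.

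For ordinary groups, Corollary \ref{cor:ac} is a form of the results of Campoli \cite{Ca}, Arthur and Delorme; see \cite{OP} for the language of bundles. For complex groups, conditions of rank one go back to Zhelobenko \cite{Zh}, and their algebraic counterpart is in \cite{KNV}. Our proof uses none of these theorems and reduces everything to Helgason's. It adapts three known techniques: Shapovalov's determinant \cite{Sh}, the proof of support theorems by moments \cite{St}, and tensoring with finite-dimensional representations \cite{Zu}.

\medskip\noindent
Our conventions are as follows. Supermanifolds are \emph{cs} manifolds, so their structure sheaves are complex; see the appendices of \cite{Al}, where the results of \cite{AH} are transferred to this setting. They are denoted by $\cl X$, $\cl G$, \emph{etc.}, and the underlying manifolds by $X$, $G$. A Lie supergroup $\cl G$ is given by a pair $(G,\ger g)$, where $\ger g=\ger g_0\oplus\ger g_1$ is a complex Lie superalgebra and $\ger g_0$ is the complexified Lie algebra of $G$. The enveloping algebra is $\U(\ger g)$. Groups and Lie superalgebras act on sections by left translation. A statement holds for \emph{generic} $\mu$ if it holds outside a countable union of proper algebraic subsets.

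\section{Symmetric superspaces}

\subsection{Sections and test sections}

\begin{Def}\label{def:space}
We call $\cl X=\cl G/\cl K$ a \emph{symmetric superspace of non-compact type} if the following conditions hold.
\begin{enumerate}
\item $G$ is a closed connected subgroup of some $\mathrm{GL}(n,\R)$, stable under the map $\theta(g)={}^tg^{-1}$, and $\theta$ is extended to an involution of $\cl G$. The eigenspace decomposition is $\ger g=\ger k\oplus\ger p$, and $\cl K=(K,\ger k)$, where $K=G^\theta$.
\item $\ger g$ carries a non-degenerate even supersymmetric form $b$ which is invariant under $\ger g$ and $\theta$.
\item A maximal Abelian subspace $\ger a$ of symmetric matrices in the Lie algebra of $G$ acts diagonalisably on $\ger g$, with real weights.
\end{enumerate}
The base point is denoted by $o$. The case $\ger g_1=0$ is allowed.
\end{Def}

\begin{Par}\label{par:sections}
Let $V$ be a finite-dimensional $\cl K$-module. We write $\cl E=\cl E(V)$ for the smooth sections of $\cl G\times^{\cl K}V$, and $\cl D=\cl D(V)$ for the compactly supported smooth sections of the dual bundle. Since $\cl K$ is connected and preserves $b|_{\ger p}$, there is an invariant Berezinian on $\cl X$ \cite[\S~4.2]{AH}. It defines an invariant pairing
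\[
\Dual f\psi=\int_{\cl X}f\psi\qquad(f\in\cl D,\ \psi\in\cl E)\ .
\]

The map $G\times\ger p_1\to\cl G$, $(g,Y)\mapsto g\exp Y$, identifies $\cl E$, $G$-equivariantly, with the sections of the ordinary bundle $G\times^K(\bigwedge\ger p_1^*\otimes V)$. The pairing then identifies $\cl D$ with the test sections of its dual. Thus supports, topologies, differential operators and their transposes have the usual meaning.
\end{Par}

\subsection{Horospherical coordinates}

\begin{Par}
The form $b$ is non-degenerate on $\ger a_\C$; we denote the dual form by $\Dual\cdot\cdot$. Let $\ger m$ be the orthogonal complement of $\ger a$ in its centraliser. Then
\[
\ger g=\ger m\oplus\ger a_\C\oplus\bigoplus\nolimits_{\alpha\in\Sigma}\ger g^\alpha\ .
\]
Put $M=Z_K(\ger a)$, $\cl M=(M,\ger m)$ and $W=N_K(\ger a)/M$. The space $\cl X$ is of \emph{even type} if $\ger m\subset\ger k$.

The hyperplanes $\ker\alpha$, $\alpha\in\Sigma$, divide $\ger a$ into open \emph{chambers}. Their faces of codimension one are the \emph{walls}. Let $Q$ be a chamber or a wall. We write $\ger l_Q$ for its centraliser, and $\ger n_Q$, $\bar{\ger n}_Q$ for the sums of the $\ger g^\alpha$ with $\alpha$ positive, respectively negative, on $Q$. Let $\cl L_Q$ and $\cl N_Q$ be the corresponding connected subsupergroups, and $\cl K_Q=\cl K\cap\cl L_Q$. Then $\cl X_Q=\cl L_Q/\cl K_Q$ again satisfies Definition \ref{def:space}. If $Q$ is a wall, its roots are all proportional, and we say that $\cl X_Q$ has \emph{rank one}.

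The action map $\cl N_Q\times\cl X_Q\to\cl X$ is an isomorphism. Indeed, it is equivariant for $\cl N_Q\cl L_Q$, it is a diffeomorphism of the underlying manifolds, and its differential at the base point is bijective. So the sections over $\cl X_Q$ may be identified with the space $\cl E_Q\subset\cl E$ of $\cl N_Q$-invariant sections.
\end{Par}

\begin{Par}
Fix a chamber $C$, with positive roots $\Sigma^+$, and let $B_C=MAN_C$. We drop the index $C$ when no confusion is possible. The supermanifold $\cl M/(\cl M\cap\cl K)$ is purely odd, so the sections over it form a finite-dimensional $\cl M$-module $\tilde V$. In even type, $\tilde V=V$. We have
\[
\cl X=\cl N\times A\times\cl M/(\cl M\cap\cl K)\quad\text{and}\quad\cl E=\cl O(\cl N\times A)\otimes\tilde V\ .
\]

Let $\C[\cl N]$ be the algebra of polynomials in exponential coordinates, and put $R=\C[\cl N]\otimes\tilde V$. This is the sum of the finite-dimensional spaces $R_\gamma$ of $\ger a$-weight $-\gamma$, where $\gamma\in\N\Sigma^+$. The function $a^\mu$ has weight $-\mu$. If $Q$ is $C$ or a wall of $C$, put $R^Q=R\cap\cl E_Q$. Then $R=\C[\cl N_Q]\otimes R^Q$ and $R^C=\tilde V$.
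\end{Par}

\begin{Lem}\label{lem:action}
For $Y\in\ger g$ and $p\in R$, there is a finite expansion
\[
Y(pa^\mu)=\sum\nolimits_{\nu\in\N\Sigma^+}p_\nu(\mu)\,a^{\mu+\nu}\ ,
\]
where $p_\nu(\mu)\in R$ depends polynomially on $\mu$.
\end{Lem}

\begin{proof}
We compute at a generalised point $nam$, where $m\in\exp(\ger m\cap\ger p_1)$. Write $\Ad(n^{-1})Y=Y'+\sum_{\alpha\in\Sigma^+}Y_\alpha$, with $Y'$ in $\ger m\oplus\ger a_\C\oplus\ger n$ and $Y_\alpha$ in $\ger g^{-\alpha}$. All terms are polynomial in $n$. The term $Y'$ contributes a first order operator with polynomial coefficients independent of $a$. With $Z=\Ad(m^{-1})Y_\alpha$, we have
\[
\Ad(am)^{-1}Y_\alpha=a^\alpha(Z+\theta Z)-a^{2\alpha}\Ad(am)^{-1}\bigl(\Ad(m)\theta Z\bigr)\ .
\]
The first summand lies in $\ger k$ and acts on $V$. The second contributes $a^{2\alpha}$ times a vector field along $\cl N$. In both cases, the remaining coefficients are polynomial in $n$ and $m$.
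\end{proof}

Let $\ger a_Q$ be the complex span of $Q$. We call $H\in\ger a_Q$ \emph{regular} if its centraliser is $\ger l_Q$. Fix a homogeneous basis $(Y_i)$ of $\bar{\ger n}_Q$ consisting of root vectors. The ordered monomials $Y^I$, of degree $|I|$, form a basis of $\U(\bar{\ger n}_Q)$.

\begin{Lem}\label{lem:leading}
Let $Q$ be $C$ or a wall of $C$. Let $H\in\ger a_Q$ be regular, $\eta=b(H,\cdot)$, and $s\in\C$. The superfunction $a^{s\eta}$ is $K_Q$-invariant, and if $Q$ is a wall, it is the same for both adjacent chambers. There are free generators $\ell_i$ of $\C[\cl N_Q]$, of the same weights as the $Y_i$, such that for all $\psi\in\cl E_Q$,
\begin{equation}\label{eq:leading}
a^{-s\eta}\,Y^I(a^{s\eta}\psi)=s^{|I|}\ell^I\psi+(\text{terms of lower degree in }s)\ .
\end{equation}
\end{Lem}

\begin{proof}
In the previous computation, only the $\ger a$-component of $Y'$ acts on $a^{s\eta}$. Hence $Ya^{s\eta}=s\ell_Ya^{s\eta}$, where up to sign, $\ell_Y(n)=b(\Ad(n)H,Y)$. Now $\Ad(n)H$ depends only on the $\cl N_Q$-component of $n$ and lies in $H+\ger n_Q$. So $\ell_Y=-b(H,Y)$ for $Y\in\ger l_Q\oplus\ger n_Q$. These equations and the value $1$ at $o$ determine $a^{s\eta}$. They do not involve $C$, and $b(H,\ger k)=0$. This proves the first assertion.

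Put $\ell_i=\ell_{Y_i}$. Since $H$ is regular, the linear parts $Z\mapsto\pm b([Z,H],Y_i)$ form a basis of $\ger n_Q^*$. The $\ell_i$ are weight vectors, and the weights of $\ger n_Q^*$ lie in an open half-space, so the $\ell_i$ generate $\C[\cl N_Q]$ freely. Finally, $a^{-s\eta}\circ Y_i\circ a^{s\eta}=Y_i+s\ell_i$.
\end{proof}

\section{Plane waves}

\subsection{Exponential polynomials}

\begin{Par}\label{par:E}
Every irreducible $K$-module occurs in a tensor power of $\C^n$. So we may fix a finite-dimensional $G$-module $E$, on which $\ger a$ is diagonalisable with real weights, and a $K$-equivariant surjection $\pi:E\to V$. Let $\Lambda\subset\ger a^*$ be the group generated by $\Sigma$ and the weights of $E$. By Lemma \ref{lem:action},
\[
P_C(\mu)=\bigoplus\nolimits_{\nu\in\Lambda}R\,a^{\mu+\nu}\subset\cl E
\]
is a $(\ger g,B_C)$-module.

The elements of $\tilde Va^\mu$ are the \emph{plane waves}. They generate the image of the $(\ger g,B_C)$-morphism
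\[
e_C(\mu):Z_C(\mu)=\U(\ger g)\otimes_{\U(\ger m\oplus\ger a_\C\oplus\ger n)}\tilde Va^\mu\longrightarrow\cl E\ ,\qquad u\otimes\psi\longmapsto u\psi\ .
\]
We identify the Verma module $Z_C(\mu)$ with the fixed space $Z_C=\U(\bar{\ger n})\otimes\tilde V$. On it, the action of $\ger g$ is polynomial in $\mu$, and that of $\ger m$ is independent of $\mu$.
\end{Par}

\begin{Prop}\label{prop:moments}
Let $Q$ be $C$ or a wall of $C$.
\begin{enumerate}
\item Each $p\in R$ admits a finite expansion
\[
d(\mu)\,pa^\mu=\sum\nolimits_iq_i(\mu)\,u_i(p_ia^{\mu+\nu_i})
\]
with $u_i\in\U(\bar{\ger n}_Q)$, $p_i\in R^Q$, $\nu_i\in\Lambda$ and polynomials $d$, $q_i$. Here, $d$ does not vanish identically on any line with direction $b(H,\cdot)$, for $H\in\ger a_Q$ regular.
\item If $Q=C$, one may take for $d$ a product of factors $\Dual\mu\alpha-c$, where $\alpha\in\Sigma$ and $c\in\C$.
\item For generic $\mu$, the maps $e_C(\mu+\nu)$ define an isomorphism of $(\ger g,B_C)$-modules $\bigoplus_{\nu\in\Lambda}Z_C(\mu+\nu)\to P_C(\mu)$.
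\end{enumerate}
\end{Prop}

\begin{proof}
Let $S_\gamma$ be the subspace of weight $-\gamma$ in $\U(\bar{\ger n}_Q)\otimes R^Q$. By Lemma \ref{lem:action} and a comparison of weights, there are linear maps $\beta_\gamma(\mu):S_\gamma\to R_\gamma$ such that
\begin{equation}\label{eq:triangular}
u(pa^\mu)\in\beta_\gamma(\mu)(u\otimes p)\,a^\mu+\sum\nolimits_{0\neq\nu\in\N\Sigma^+}R_{\gamma-\nu}\,a^{\mu+\nu}
\end{equation}
for $u\otimes p\in S_\gamma$, with all coefficients polynomial in $\mu$. The map $Y^I\otimes p\mapsto\ell^Ip$ is a bijection $S_\gamma\to R_\gamma$. By \eqref{eq:leading}, its determinant is the leading coefficient in $s$ of $d_\gamma(\mu+s\eta)$, where $d_\gamma=\det\beta_\gamma$. So $d_\gamma$ vanishes identically on no line with direction $\eta$, and the same holds for products of translates of the $d_\gamma$. Now (1) follows from \eqref{eq:triangular} and Cramer's rule, by induction on $\gamma$.

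From now on, let $Q=C$, and assume first that $d_\gamma(\mu+\nu)\neq0$ for all $\gamma$ and all $\nu\in\Lambda$. The map in (3) is then surjective. Given a non-zero element $(z_\nu)$ of its domain, choose $\nu$ with $z_\nu\neq0$ whose value at a fixed point of $C$ is minimal. By \eqref{eq:triangular}, the coefficient of $a^{\mu+\nu}$ in the image is non-zero. This proves (3).

Finally, suppose that $d_\gamma(\mu)=0$. By Lemma \ref{lem:action}, the sum of the kernels of all the $\beta_{\gamma'}(\mu)$ is a $\ger g$-submodule of $Z_C(\mu)$. It meets $S_0=\tilde V$ trivially. So there are non-zero $\ger n$-invariants in some $S_{\gamma'}$, where $\gamma'\neq0$ and $\gamma-\gamma'\in\N\Sigma^+$. On these invariants, the Casimir element of $\ger g$ acts by
\[
\Dual{\mu+\gamma'}{\mu+\gamma'}+(\mu+\gamma')(H_0)+\omega\ ,
\]
for fixed $H_0\in\ger a_\C$ and $\omega\in\U(\ger m)$. The same formula, with $\gamma'=0$, holds on $S_0$. Since $S_0$ generates $Z_C(\mu)$, every eigenvalue of the Casimir element occurs on $S_0$. Hence $\Dual\mu{\gamma'}$ belongs to a finite set independent of $\mu$.

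Thus the zero set of $d_\gamma$ lies in finitely many affine hyperplanes, and $d_\gamma$ is a product of linear factors. None of their zero sets contains a line of regular direction, so each is parallel to a hyperplane $\Dual\mu\alpha=0$. This proves (2).
\end{proof}

\subsection{Comparison with the underlying symmetric space}

\begin{Par}
The above applies in particular to $X=G/K$ and the trivial line bundle, with the same $\Lambda$. We denote the corresponding objects by $\eps_\mu=\eps^C_\mu$ and $P^0_C(\mu)\subset\cl C^\infty(X)$.

Let $\cl J$ be the ideal generated by the odd superfunctions on $\cl X$, and $q=\dim\ger p_1$. Since $b$ is symplectic on $\ger p_1$, the $\cl C^\infty(X)$-module $\cl J^q$ has a $G$-invariant generator $\delta$. The product of $\delta$ with a section of $G\times^KV$ is a well-defined element of $\cl E$. Each $w\in E$ gives such a section, namely $s_w(g)=\pi(g^{-1}w)$.

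Let $\U_q(\ger g)$ consist of the elements of degree at most $q$. On the finite-dimensional space $T=\U_q(\ger g)\otimes E$, the group $G$ acts diagonally. We define a $G$-equivariant differential operator
\[
j:T\otimes\cl C^\infty(X)\to\cl E\ ,\qquad j(u\otimes w\otimes\chi)=u(\chi s_w\delta)\ .
\]
\end{Par}

\begin{Prop}\label{prop:j}
For $t\in T$, the section $j(t\otimes\eps_\mu)$ is a finite sum of terms $p(\mu)a^{\mu+\nu}$, where $\nu\in\Lambda$ and $p(\mu)\in R$ is polynomial in $\mu$. Moreover, $j$ maps $T\otimes P_C^0(\mu)$ into $P_C(\mu)$. There is a differential operator $r$, depending on $C$, such that $jr=\id$ and $r(P_C(\mu))\subset T\otimes P_C^0(\mu)$ for all $\mu$.
\end{Prop}

\begin{proof}
Let $\cl R$ be the algebra generated by $\C[N]$ and the $a^\nu$, $\nu\in\Lambda$. Choose a basis $X_1,\dotsc,X_q$ of weight vectors of $\ger n_1\oplus(\ger m\cap\ger p_1)$, and let $\xi_1,\dotsc,\xi_q$ be the dual odd coordinates. Among the polynomials in $\cl J^q$, the product $\xi_1\dotsm\xi_q$ has the highest weight, say $-\kappa$, so it is $N$-invariant. Hence $\delta$ is a constant multiple of $\xi_1\dotsm\xi_q\,a^{-\kappa}$. The components of $s_w(na)=\pi(a^{-1}n^{-1}w)$ lie in $\cl R$. The assertions on $j$ now follow from Lemma \ref{lem:action}.

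Modulo $\cl J$, the polynomial matrix $(X_i\xi_k)$ is block triangular by weights, and its diagonal blocks are constant and invertible. So the $X^I\delta$ with $|I|=k$ form an $\cl R$-basis of the span of the monomials in the $\xi_i$ of degree $q-k$, modulo $\cl J^{q-k+1}$. Consider the operator
\[
(\psi_I)_{I\subset\{1,\dotsc,q\}}\longmapsto\sum\nolimits_IX^I(\psi_I\delta)\in\cl E\ ,\qquad\psi_I\in\cl C^\infty(N\times A)\otimes V\ .
\]
It is triangular for the $\cl J$-adic filtration, and its diagonal blocks are invertible matrices over $\cl R$. It is therefore bijective, and its inverse $\psi\mapsto(\psi_I)$ is a differential operator with coefficients in $\cl R$.

Let $\iota$ be a linear right inverse of $\pi$, and $(w_i)$ a basis of $E$. Define functions $\chi_{I,i}$ by $na\,\iota\psi_I(na)=\sum_i\chi_{I,i}(na)w_i$. Then $\psi_I=\sum_i\chi_{I,i}s_{w_i}$, and we may set $r\psi=\sum_{I,i}X^I\otimes w_i\otimes\chi_{I,i}$.
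\end{proof}

\section{The Fourier transform}

\subsection{Supports}

\begin{Par}
For a $(\ger g,B_C)$-module $Z$, let $I(Z)$ be the space of functions $F(g;z)$, smooth in $g\in G$ and linear in $z\in Z$, such that
\begin{equation}\label{eq:induced}
F(gh;z)=F(g;hz)\quad\text{and}\quad\tfrac d{ds}\big|_{s=0}F(g\exp sY;z)=F(g;Yz)
\end{equation}
for $h\in B_C$ and $Y$ in the Lie algebra of $G$. In Koszul's description of superfunctions \cite{Kz}, $I(Z_C(\mu))$ is the smooth principal series of $\cl G$. The argument $z$ records the derivatives at $g$, including the odd ones.

For compact convex $\Omega\subset\ger a$, let $PW_\Omega$ be the space of entire functions $h$ on $\ger a_\C^*$ for which all the seminorms
\[
\sup\nolimits_\mu\,(1+|\mu|)^l\exp\bigl(-\max\nolimits_{H\in\Omega}\operatorname{Re}\mu(H)\bigr)\,|h(\mu)|\qquad(l\in\N)
\]
are finite. These are the Laplace transforms of the smooth functions supported in $\Omega$; we set $PW_\varnothing=0$. The space is stable under translation and under multiplication by polynomials. We shall use the \emph{division lemma} \cite[\S~7.3]{Ho}: if $d\neq0$ is a polynomial and $h$ is entire, then the seminorms of $h$ are bounded by constant multiples of those of $dh$.
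\end{Par}

\begin{Def}
A \emph{family of type $\Omega$} for the chamber $C$ consists of elements $F(\mu)\in I(Z_C(\mu))$, $\mu\in\ger a_\C^*$, with the following properties for each $z\in Z_C$. The function $F(\mu,g;z)$ is smooth in $(\mu,g)$ and entire in $\mu$, and $F(\cdot,k;z)$ is bounded in $PW_\Omega$ for $k\in K$. These bounds define the topology on the space of families.

The \emph{Fourier transform} of $f\in\cl D$ is
\[
\hat f_C(\mu,g;z)=\Dual f{g\,e_C(\mu)z}\ .
\]
If $\Omega$ is $W$-invariant, $\cl D_\Omega$ denotes the space of $f\in\cl D$ supported in $K\exp(\Omega)o$.
\end{Def}

\begin{Par}\label{par:tilde}
Let $F$ be a family. For generic $\mu$, Proposition \ref{prop:moments} (3) assembles the $F(\mu+\nu)$, $\nu\in\Lambda$, into one element of $I(P_C(\mu))$. We denote it by $\tilde F$. By parts (1) and (2), each $p\in R$ satisfies an identity
\begin{equation}\label{eq:tilde}
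d(\mu)\,\tilde F(g;pa^\mu)=\sum\nolimits_iq_i(\mu)\,F(\mu+\nu_i,g;z_i)\ ,
\end{equation}
where $d$, $q_i$, $\nu_i$, $z_i$ are independent of $F$ and $g$, and $d$ is a product of factors $\Dual\mu\alpha-c$. If $F=\hat f_C$, then $\tilde F(g;\psi)=\Dual f{g\psi}$.
\end{Par}

\begin{Th}\label{th:support}
Let $\Omega\subset\ger a$ be compact and convex, $f\in\cl D$ and $g\in G$.
\begin{enumerate}
\item If $\hat f_C(\cdot,g;z)\in PW_\Omega$ for all $z\in Z_C$, then $\supp f\subset gN\exp(\Omega)o$. In particular, $f\mapsto\hat f_C$ is injective.
\item If $\Omega$ is $W$-invariant, then $f\in\cl D_\Omega$ if and only if $\hat f_C$ is of type $\Omega$. The Fourier transform is continuous on $\cl D_\Omega$.
\end{enumerate}
\end{Th}

\begin{Rem}
Thus the Taylor series of $\hat f_C$ at a single point of the boundary controls the support of $f$ in the corresponding horospherical direction.
\end{Rem}

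\begin{proof}[Proof of Theorem \ref{th:support}]
For $p\in R$, integrate $(g^{-1}f)p$ along the fibres of the projection $\cl X\to A$ \cite[\S~5.1]{AH}. This gives a test function $h_p$ on $\ger a$ whose Laplace transform is $\Dual f{g(pa^\mu)}$. Under the assumption of (1), this transform lies in $PW_\Omega$, by \eqref{eq:tilde} and the division lemma. So $h_p$ vanishes outside $\Omega$. On each fibre over the complement of $\exp\Omega$, the compactly supported section $g^{-1}f$ is therefore orthogonal to all polynomials, and it vanishes by Weierstrass's theorem. This proves (1); injectivity is the case $\Omega=\varnothing$.

Let $\Omega$ be $W$-invariant. By Kostant's convexity theorem \cite{Ko},
\[
K\exp(\Omega)o=\bigcap\nolimits_{k\in K}kN\exp(\Omega)o\ .
\]
So (1) gives one implication of (2). Conversely, if $f\in\cl D_\Omega$ and $g\in K$, then $h_p$ is supported in $\Omega$ and depends continuously on $f$ and $g$. By Lemma \ref{lem:action}, $\hat f_C(\cdot,g;z)$ is a combination, with polynomial coefficients, of translates of the Laplace transforms of finitely many $h_p$.
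\end{proof}

\subsection{Descent to the underlying symmetric space}

\begin{Par}\label{par:helgason}
We state the classical results that we need. Let $\varrho=\varrho_C$ be the half-sum of the positive roots of $X$, and $\mathbf c$ its $c$-function. Let $\Phi(\mu,g)$ be a family of type $\Omega$ for $X$ and the trivial line bundle, so that $\Phi(\mu,gman)=a^{-\mu}\Phi(\mu,g)$. Its \emph{Poisson transform} is
\begin{equation}\label{eq:poisson}
\cl P\Phi(\lambda,g)=\int_K\Phi(\lambda+\varrho,gk)\,dk=\int_K\Phi(\lambda+\varrho,k)\,\eps_{\varrho-\lambda}(k^{-1}go)\,dk\ .
\end{equation}
By \cite[Theorem 8.3]{H73}, $\Phi$ is the transform \eqref{eq:classft} of some $\phi\in\cl C_c^\infty(X)$ if and only if $\cl P\Phi$ is $W$-invariant in $\lambda$. In that case, for a suitable normalisation of $d\lambda$,
\begin{equation}\label{eq:inversion}
\phi(go)=\int_{i\ger a^*}\cl P\Phi(\lambda,g)\,|\mathbf c(\lambda)|^{-2}\,d\lambda
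\end{equation}
\cite[Chapter III, \S~1]{H08}, and so $\phi\in\cl C^\infty(X)$ depends continuously on $\Phi$. If all roots of $X$ are multiples of a root $\beta$, then the Poisson transform at a fixed $\lambda$ is injective unless $\Dual\lambda\beta$ lies in a certain countable set \cite[Chapter III, \S~4]{H08}. These facts are stated for semi-simple $G$; a Euclidean factor of $X$ is handled by a partial Fourier transform.
\end{Par}

\begin{Def}
For a family $F$ and $t\in T$, we set
\[
F^\flat(\mu,g;t)=\tilde F\bigl(g;j(g^{-1}t\otimes\eps_\mu)\bigr)\ .
\]
By Proposition \ref{prop:j} and \eqref{eq:tilde}, this is meromorphic in $\mu$, of the form
\begin{equation}\label{eq:flat}
F^\flat(\mu,g;t)=d(\mu)^{-1}\sum\nolimits_iq_i(\mu,g^{-1}t)\,F(\mu+\nu_i,g;z_i)\ .
\end{equation}
The sum is finite, the $q_i$ are polynomial in $\mu$ and linear on $T$, and $d$ is a product of factors $\Dual\mu\alpha-c$. These data are independent of $F$ and are found by inverting finitely many of the matrices $\beta_\gamma$.
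\end{Def}

\begin{Th}\label{th:descent}
Let $\Omega$ be compact, convex and $W$-invariant. The map $f\mapsto\hat f_C$ is a topological isomorphism of $\cl D_\Omega$ onto the space of families $F$ of type $\Omega$ such that
\begin{enumerate}
\item[(a)] $F^\flat$ has no poles along the finitely many hyperplanes on which $d$ vanishes;
\item[(b)] $\cl PF^\flat(\lambda,g;t)$ is $W$-invariant in $\lambda$.
\end{enumerate}
The inverse is $f={}^tr\,\phi$, where $\phi\in\cl C_c^\infty(X)\otimes T^*$ is given by \eqref{eq:inversion} with $\Phi=F^\flat$. Moreover, $\phi={}^tjf$.
\end{Th}

\begin{proof}
If $F=\hat f_C$, then $F^\flat(\mu,g;t)=\Dual f{j(t\otimes g\eps_\mu)}$. So $F^\flat$ is the classical transform of ${}^tjf$, and (a) and (b) hold.

Conversely, let $F$ satisfy (a) and (b). For generic $\mu$ and $t\in T$, put
\[
\Psi_t(g;\chi)=\tilde F\bigl(g;j(g^{-1}t\otimes\chi)\bigr)\qquad(\chi\in P^0_C(\mu))\ .
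\]
Since $j$ is equivariant, $\Psi_t$ satisfies \eqref{eq:induced} for the ordinary group $G$. Thus $F^\flat(\mu,g;t)=\Psi_t(g;\eps_\mu)$ has the homogeneity required in \ref{par:helgason}. By (a), \eqref{eq:flat} and the division lemma, it is of type $\Omega$ and depends continuously on $F$. By (b) and Helgason's theorem, it is the transform of some $\phi_t\in\cl C_c^\infty(X)$, which is linear in $t$.

Hence $\Psi_t(g;\chi)=\int_X\phi_t\cdot g\chi$ for $\chi=\eps_{\mu+\nu}$, $\nu\in\Lambda$. Differentiating in $g$, we obtain the same identity for $\chi\in\U(\ger g_0)\eps_{\mu+\nu}$. These functions span $P_C^0(\mu)$, by Proposition \ref{prop:moments} (3) applied to $X$. By linearity in $t$, it follows that $\tilde F(g;j\chi)=\Dual\phi{g\chi}$ for all $\chi\in T\otimes P_C^0(\mu)$, where $g$ acts diagonally. Taking $\chi=r\psi$, we find
\begin{equation}\label{eq:key}
\tilde F(g;\psi)=\Dual\phi{g\,r\psi}\qquad(\psi\in P_C(\mu))\ .
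\end{equation}

Since $r\psi$ is real analytic and $\phi$ has compact support, $F(\mu,g;z)$ is real analytic in $g$. Put $f={}^tr\,\phi\in\cl D$. By the same argument, $\hat f_C(\mu,g;z)$ is real analytic in $g$. Equation \eqref{eq:key} shows that $F$ and $\hat f_C$ agree at $g=1$, for all $z$. By \eqref{eq:induced}, so do all their derivatives in $g$. As $G$ is connected, $F=\hat f_C$ for generic $\mu$, and hence for all $\mu$.

By Theorem \ref{th:support}, $f$ lies in $\cl D_\Omega$ and is unique. The maps $F\mapsto F^\flat\mapsto\phi\mapsto f$ are continuous, which completes the proof.
\end{proof}

\begin{Cor}\label{cor:ac}
A family of type $\Omega$ is a Fourier transform if and only if it is annihilated by every functional
\[
F\longmapsto\sum\nolimits_{i=1}^l\int_K(\partial_iF)(\mu_i,k;z_i)\,d\tau_i(k)
\]
which annihilates all Fourier transforms. Here, the $\partial_i$ are constant coefficient differential operators in $\mu$, and the $\tau_i$ are complex measures on $K$.
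\end{Cor}

\begin{proof}
It suffices to check (a) for $g\in K$, and there it means that certain derivatives of the numerator in \eqref{eq:flat} vanish. It suffices to check (b) for generic $\lambda$. By \eqref{eq:poisson} and \eqref{eq:flat}, both conditions are given by functionals of the stated form.
\end{proof}

\begin{Rem}
If $V$ is coinduced from a $K$-module $V'$, then $\cl E(V)$ is the space of sections of $\cl G\times^KV'$. So our results cover all right $K$-finite test superfunctions on the supergroup $\cl G$ itself.
\end{Rem}

\section{Reduction to rank one}

\subsection{The Paley--Wiener theorem}

\begin{Par}
We now use all chambers at once. Each $w\in N_K(\ger a)$ induces a bijection $Z_C(\mu)\to Z_{wC}(w\mu)$ such that $e_{wC}(w\mu)(wz)=w\,e_C(\mu)z$. A collection $(F_C)$ of families is called \emph{equivariant} if
\begin{equation}\label{eq:equiv}
F_{wC}(w\mu,g;wz)=F_C(\mu,gw;z)\ .
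\end{equation}
In that case, also $F^\flat_{wC}(w\mu,g;t)=F^\flat_C(\mu,gw;t)$, because $j$ is equivariant and does not depend on the chamber. Fourier transforms are equivariant.

Let $Q$ be a wall of $C$. The Verma module for $\cl X_Q$ is $Z_C^Q(\mu)=\U(\ger l_Q)\tilde Va^\mu\subset Z_C(\mu)$. For $g\in G$ and $u\in\U(\ger g)$, we define the \emph{restriction}
\[
F_C^{g,u}(\mu,l;z)=F_C\bigl(\mu,gl;(\Ad(l^{-1})u)z\bigr)\qquad(l\in L_Q,\ z\in Z_C^Q(\mu))\ .
\]
In other words, we translate $F_C$ by $gu$ and restrict it to $\cl L_Q$. By \eqref{eq:induced}, this is a family for $\cl X_Q$, whose type is some larger ball.
\end{Par}

\begin{Th}\label{th:main}
Let $\Omega\subset\ger a$ be compact, convex and $W$-invariant. The Fourier transform $f\mapsto(\hat f_C)$ is a topological isomorphism of $\cl D_\Omega$ onto the space of equivariant collections $(F_C)$ of type $\Omega$ which satisfy the following condition at every wall $Q$.
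\begin{enumerate}
\item[$(\mathrm W_Q)$] Let $C$, $C'$ be the chambers adjacent to $Q$. For all $g\in G$ and $u\in\U(\ger g)$, the pair $(F_C^{g,u},F_{C'}^{g,u})$ is the Fourier transform of a test section $f^{g,u}$ on $\cl X_Q$.
\end{enumerate}
\end{Th}

The proof depends on the following consequences of $(\mathrm W_Q)$ for a single wall.

\begin{Lem}\label{lem:wall}
Let $(\mathrm W_Q)$ hold, where $Q\subset\ker\alpha$. Then $F_C^\flat$ and $F^\flat_{C'}$ have no poles along the hyperplanes $\Dual\mu\alpha=c$, $c\in\C$. As meromorphic functions of $\lambda$,
\begin{equation}\label{eq:wallsym}
\int_{K_Q}F_C^\flat(\lambda+\varrho_C,gk;t)\,dk=\int_{K_Q}F_{C'}^\flat(\lambda+\varrho_{C'},gk;t)\,dk\ .
\end{equation}
\end{Lem}

\begin{proof}
Fix $g$. By Theorem \ref{th:support}, $f^{g,u}$ is unique, and hence linear in $u$. On the $L_Q$-module $\U(\bar{\ger n}_Q)\otimes\cl E_Q$, define
\[
\Theta(u\otimes\psi)=\Dual{f^{g,u}}\psi\quad\text{and}\quad\ev(u\otimes\psi)=u\psi\in\cl E\ .
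\]
The map $\ev$ is $L_Q$-equivariant. For generic $\mu$, $\psi\in P_C(\mu)\cap\cl E_Q$ and $l\in L_Q$, we have
\begin{equation}\label{eq:theta}
\tilde F_C(gl;u\psi)=\Theta\bigl(l(u\otimes\psi)\bigr)\ .
\end{equation}
Indeed, by Proposition \ref{prop:moments} (3) for $\cl X_Q$, we may assume that $\psi=e_C(\mu+\nu)z$ with $z\in Z_C^Q(\mu+\nu)$. Then both sides equal $F_C^{g,\Ad(l)u}(\mu+\nu,l;z)$.

Let $H\in Q$ and $\eta=b(H,\cdot)$. By Propositions \ref{prop:j} and \ref{prop:moments} (1), we may write $j(t\otimes\eps_\mu^C)=\ev y_C(\mu,t)$, where
\[
y_C(\mu,t)=d_C(\mu)^{-1}\sum\nolimits_iq_i(\mu,t)\,u_i\otimes p_ia^{\mu+\nu_i}\ .
\]
Here, $p_i\in R^Q$, the $q_i$ are polynomial in $\mu$ and linear in $t$, and $d_C$ vanishes identically on no line with direction $\eta$. By \eqref{eq:theta},
\begin{equation}\label{eq:flattheta}
F_C^\flat(\mu,gl;gt)=\Theta\bigl(l\,y_C(\mu,l^{-1}t)\bigr)\ .
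\end{equation}
Hence $d_CF_C^\flat$ is entire. Since $\Dual\eta\alpha=\alpha(H)=0$, each hyperplane $\Dual\mu\alpha=c$ is a union of lines with direction $\eta$. The same applies to $C'$, and the first assertion follows.

For the second, consider the element
\[
y(\lambda)=\int_{K_Q}k\,\bigl(y_C(\lambda+\varrho_C,k^{-1}t)-y_{C'}(\lambda+\varrho_{C'},k^{-1}t)\bigr)\,dk
\]
of $\U(\bar{\ger n}_Q)\otimes\cl E_Q$. By \eqref{eq:flattheta}, it suffices to prove that $y(\lambda)=0$ for generic $\lambda$. We have
\[
\ev y(\lambda)=j\Bigl(t\otimes\int_{K_Q}k\,\bigl(\eps^C_{\lambda+\varrho_C}-\eps^{C'}_{\lambda+\varrho_{C'}}\bigr)\,dk\Bigr)=0\ .
\]
Indeed, the two averages are $N_Q$-invariant, and on $X_Q$, they are Harish-Chandra's integral for one and the same spherical function, written for the two positive systems.

By the first part of Lemma \ref{lem:leading},
\[
y(\lambda+s\eta)=\sum\nolimits_IY^I\otimes a^{s\eta}\psi_I(s)\ ,
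\]
where the $\psi_I$ are rational functions of $s$ with values in a finite-dimensional subspace of $\cl E_Q$. Suppose that they are not all zero. Let $\psi_I^\circ\neq0$ be the leading coefficient of $\psi_I\neq0$ at $s=\infty$, and let $m$ be the maximum of $|I|+\deg\psi_I$. By \eqref{eq:leading}, the coefficient of $s^m$ in $a^{-s\eta}\ev y(\lambda+s\eta)$ is $\sum\ell^I\psi_I^\circ$, summed over the $I$ for which the maximum is attained. This is non-zero, since $\C[\cl N_Q]\otimes\cl E_Q\to\cl E$ is injective. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $f\in\cl D_\Omega$. Integration along the fibres of the projection $\cl X\to\cl X_Q$ gives test sections $f^{g,u}$ on $\cl X_Q$ such that $\Dual{f^{g,u}}\psi=\Dual f{gu\psi}$ for all $\psi\in\cl E_Q$. They have the property required in $(\mathrm W_Q)$.

Conversely, let $(F_C)$ satisfy the stated conditions. We first show that no $F_C^\flat$ has a pole. Fix a root $\alpha$ and a hyperplane $\cl H$ of the form $\Dual\mu\alpha=c$. Call a chamber $C$ \emph{good} if $F_C^\flat$ has no pole along $\cl H$. By Lemma \ref{lem:wall}, $C$ is good if one of its walls lies in $\ker\alpha$.

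Now let $C$, $C'$ be adjacent along a wall $Q\subset\ker\beta$, where $\beta$ is not proportional to $\alpha$, and let $C'$ be good. Suppose that $C$ is not. Choose $t$ such that $F_C^\flat(\cdot,\cdot\,;t)$ has a pole along $\cl H$, and let $\Phi(\mu,g)\not\equiv0$ be its leading Laurent coefficient there. It is defined for generic $\mu\in\cl H$, is smooth in $g$, and satisfies $\Phi(\mu,gman)=a^{-\mu}\Phi(\mu,g)$. The shift $\varrho_C-\varrho_{C'}$ moves $\cl H$ to a parallel hyperplane, so it is convenient to use the parameter $\lambda=\mu-\varrho_C$ throughout; thus $\cl H$ is fixed in the variable $\lambda$, and goodness of $C$ refers to $F_C^\flat(\lambda+\varrho_C)$. This does not affect the previous paragraph. By \eqref{eq:wallsym},
\[
\int_{K_Q}\Phi(\mu,gk)\,dk=0\quad\text{for all }g\in G\ .
\]
If $X_Q$ has no roots, then $K_Q\subset M$, and $\Phi=0$. Otherwise, the Poisson transform on $X_Q$ of $l\mapsto\Phi(\mu,gl)$ vanishes. Since $\Dual\mu\beta$ is not constant on $\cl H$, this transform is injective for generic $\mu\in\cl H$, by \ref{par:helgason}, and again $\Phi=0$. This contradiction shows that $C$ is good.

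Given any chamber $C$, follow a segment in general position from $C$ to $-C$ until it meets $\ker\alpha$. This joins $C$ to a good chamber by crossing only walls of the kind just considered. So all chambers are good, and every $F_C$ satisfies condition (a) of Theorem \ref{th:descent}.

Integrating \eqref{eq:wallsym} over $K$ shows that $\cl PF_C^\flat(\lambda,g;t)$ is independent of $C$. By \eqref{eq:equiv}, it is therefore $W$-invariant in $\lambda$. Theorem \ref{th:descent} now gives, for each $C$, an element $f_C\in\cl D_\Omega$ whose transform for the chamber $C$ is $F_C$. By \eqref{eq:inversion}, ${}^tjf_C$ is independent of $C$. Since ${}^tr\,{}^tj=\id$, so is $f_C$. The topological statement follows from Theorem \ref{th:descent}.
\end{proof}

\subsection{The conditions in closed form}

\begin{Par}
Let $\cl X$ be of even type and $V=\C$. Then $\tilde V=\C$ and $e_C(\mu)$ may be viewed as the superfunction $a^\mu$. We write $F_C(\mu,g;u)$ for $F_C(\mu,g;u\otimes1)$.

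A wall $Q$ of $C$ is called \emph{even} if $\ger n_C\cap\ger l_Q$ is purely even. It is called \emph{odd} if $\ger n_C\cap\ger l_Q$ is a root space $\ger g^\alpha$ of dimension $0|2$. In the odd case, the form $b(\theta\,\cdot\,,\cdot)$ is symplectic on $\ger g^{-\alpha}$. We choose a basis $Y_1,Y_2$ with $b(\theta Y_1,Y_2)=1$ and put $\Delta_\alpha=Y_1Y_2$.

Every wall is even or odd for the group cases $\mathrm{GL}(m|n)$ and $\mathrm{OSp}(2m|2n)$, and for the non-compact forms of
\begin{gather*}
\mathrm{GL}(m|2n)/\mathrm{OSp}(m|2n)\ ,\qquad\mathrm{GL}(2m|2n)/\mathrm{GL}(m|n)^2\ ,\\
\mathrm{OSp}(2m|4n)/\mathrm{OSp}(m|2n)^2\ ,\qquad\mathrm{OSp}(4m|2n)/\mathrm{GL}(2m|n)\ .
\end{gather*}
Indeed, in these cases, each weight of $\ger a$ on $\ger g_1$ has multiplicity two and is the sum of non-zero weights of the two factors of $\ger g_0$. It is proportional to no other root except its negative.
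\end{Par}

\begin{Th}\label{th:explicit}
Let $\cl X$ be of even type, $V=\C$, and $(F_C)$ an equivariant collection of type $\Omega$. Let $C$, $C'$ be adjacent along $Q$.
\begin{enumerate}
\item If $Q$ is even, then $(\mathrm W_Q)$ holds if and only if for all $\lambda$, $g$, $u$,
\[
\int_{K_Q}F_C^{g,u}(\lambda+\varrho_C,k;1)\,dk=\int_{K_Q}F_{C'}^{g,u}(\lambda+\varrho_{C'},k;1)\,dk\ .
\]
\item If $Q$ is odd, then $(\mathrm W_Q)$ holds if and only if for all $g$, $u$,
\begin{align}
F_C(\mu,g;u\Delta_\alpha)&=\Dual\mu\alpha\,F_{C'}(\mu+2\alpha,g;u)&&\text{for all }\mu\ ,\label{eq:odd1}\\
F_C(\mu,g;u)&=F_{C'}(\mu,g;u)&&\text{if }\Dual\mu\alpha=0\ .\label{eq:odd2}
\end{align}
\end{enumerate}
If every wall is even or odd, these conditions characterise the Fourier transforms of the superfunctions in $\cl D_\Omega$.
\end{Th}

\begin{proof}
In case (1), $\cl X_Q=X_Q$ is an ordinary symmetric space, whose non-trivial Weyl group element exchanges $C$ and $C'$. We have $F_C^{g,u}(\mu,lk;1)=F_C^{gl,\Ad(l^{-1})u}(\mu,k;1)$. In view of \eqref{eq:equiv}, the stated condition is therefore Helgason's condition for $X_Q$.

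In case (2), $\cl X_Q=\exp(\ger g^{-\alpha})\times A$. The first factor is Abelian, and we choose coordinates $\xi_1,\xi_2$ on it such that $Y_i$ acts as $\partial/\partial\xi_i$. In these coordinates, let $a^\mu$ denote $e_{C'}(\mu)$. The superfunction $e=e_C(\mu)$ is even, has weight $-\mu$, and agrees with $a^\mu$ on $A$. So $e=a^\mu+c\,\xi_2\xi_1a^{\mu+2\alpha}$, where $c=(Y_1Y_2e)(o)$. The vector field $Y_1+\theta Y_1$ vanishes at $o$, and $\theta Y_1$ annihilates $e$. Hence
\[
c=-(\theta Y_1\,Y_2e)(o)=-([\theta Y_1,Y_2]e)(o)=\Dual\mu\alpha\ .
\]
Consequently,
\begin{equation}\label{eq:oddwave}
\begin{aligned}
e&=a^\mu+c\,\xi_2\xi_1a^{\mu+2\alpha}\ ,&Y_1e&=-c\,\xi_2a^{\mu+2\alpha}\ ,\\
\Delta_\alpha e&=c\,a^{\mu+2\alpha}\ ,&Y_2e&=c\,\xi_1a^{\mu+2\alpha}\ .
\end{aligned}
\end{equation}
This proves that \eqref{eq:odd1} and \eqref{eq:odd2} are necessary.

Conversely, assume that they hold. Fix $g$ and $u$, and for $y\in\U(\ger l_Q)$, abbreviate $h(y)=F_C(\mu,g;uy)$ and $h'(y)=F_{C'}(\mu,g;uy)$. Note that $h'(Y_i)=0$, since $Y_i\in\ger n_{C'}$. By \eqref{eq:odd2}, the functions $h(Y_1)$, $h(Y_2)$ and $h(1)-h'(1)$ are divisible by $c=\Dual\mu\alpha$. By the division lemma and the Euclidean Paley--Wiener theorem, there is a test superfunction $f$ on $\cl X_Q$ such that
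\begin{align*}
\Dual f{a^\mu}&=h'(1)\ ,&\Dual f{\xi_2a^{\mu+2\alpha}}&=-h(Y_1)/c\ ,\\
\Dual f{\xi_2\xi_1a^{\mu+2\alpha}}&=(h(1)-h'(1))/c\ ,&\Dual f{\xi_1a^{\mu+2\alpha}}&=h(Y_2)/c\ .
\end{align*}
By \eqref{eq:oddwave} and \eqref{eq:odd1}, $\hat f_C(\mu,1;y)=h(y)$ for $y=1,Y_1,Y_2,\Delta_\alpha$. These elements span $Z_C^Q(\mu)$, and $L_Q\subset MA$, so $\hat f_C=F_C^{g,u}$. Finally, \eqref{eq:odd1} determines $F^{g,u}_{C'}$ from $F_C^{g,u}$, and in the same way $\hat f_{C'}$ from $\hat f_C$. So $\hat f_{C'}=F_{C'}^{g,u}$.
\end{proof}

\begin{Rem}
If $\Dual\alpha\alpha=0$, then translation by $2\alpha$ preserves the hyperplane $\Dual\mu\alpha=0$. Conditions \eqref{eq:odd1} and \eqref{eq:odd2} then link the points of infinite progressions $\mu+2\mathbb Z\alpha$, which no finite group can account for. For other walls and other bundles, $(\mathrm W_Q)$ is decided by Theorem \ref{th:descent}, applied to $\cl X_Q$. We do not give closed formulae in those cases.
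\end{Rem}

\section{Invariant differential operators}

\subsection{The Harish-Chandra isomorphism for bundles}

\begin{Par}
Let $D:\cl E(V)\to\cl E(V')$ be an even $\cl G$-invariant differential operator. It preserves $\cl N_C$-invariance and $\ger a$-weights, so
\[
D(va^\mu)=(\sigma_C(\mu)v)\,a^\mu\ ,
\]
where $\sigma_C:\ger a_\C^*\to\Hom_{\cl M}(\tilde V,\tilde V')$ is polynomial. We call $(\sigma_C)$ the \emph{symbol} of $D$. It satisfies $\sigma_{wC}(w\mu)=w\,\sigma_C(\mu)\,w^{-1}$ for $w\in N_K(\ger a)$; collections with this property will be called \emph{equivariant}. Each $\sigma_C(\mu)$ induces a morphism of Verma modules, denoted by the same letter.
\end{Par}

\begin{Th}\label{th:hc}
The symbol map is a bijection from the even $\cl G$-invariant differential operators $\cl E(V)\to\cl E(V')$ onto the equivariant polynomial collections $(\sigma_C)$ with the following property. For each wall $Q$, with adjacent chambers $C$ and $C'$, the pair $(\sigma_C,\sigma_{C'})$ is the symbol of an invariant differential operator $D_Q$ on $\cl X_Q$.
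\end{Th}

\begin{proof}
Given $D$, restriction to $\cl E_Q$ yields $D_Q$. The Fourier transform of ${}^tDf$ is
\begin{equation}\label{eq:mult}
F_C(\mu,g;z)=\hat f_C(\mu,g;\sigma_C(\mu)z)\ .
\end{equation}
By Theorem \ref{th:support}, $D$ is therefore determined by any one of the $\sigma_C$.

Conversely, let $(\sigma_C)$ be as stated, and $f\in\cl D_\Omega(V')$. Then \eqref{eq:mult} defines an equivariant collection of type $\Omega$. It satisfies $(\mathrm W_Q)$, with the test sections ${}^tD_Qf^{g,u}$. By Theorem \ref{th:main}, it is the transform of some $Sf\in\cl D_\Omega(V)$. The operator $S$ is continuous, and by injectivity of the Fourier transform, it commutes with $G$ and $\ger g$. It preserves supports in every geodesic ball centred at $o$, and hence in every geodesic ball. A partition of unity shows that $\supp Sf\subset\supp f$. By Peetre's theorem \cite{Pe} and homogeneity, $S$ is a differential operator of finite order. Its transpose has the symbol $(\sigma_C)$.
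\end{proof}

\begin{Rem}
For scalar operators and an odd wall, \eqref{eq:oddwave} gives $\sigma_C(\mu)=\sigma_{C'}(\mu+2\alpha)$ for all $\mu$, and $\sigma_C(\mu)=\sigma_{C'}(\mu)$ if $\Dual\mu\alpha=0$. This recovers the difference conditions familiar from the scalar Harish-Chandra isomorphism, \emph{cf.}~\cite{Al,RSSS}.
\end{Rem}

\subsection{Global solvability}

\begin{Th}\label{th:solv}
Let $D:\cl E(V)\to\cl E(V')$ be an even invariant differential operator. If $\sigma_C(\mu)$ is surjective for one $C$ and one $\mu$, then $D$ is surjective. In particular, if $\cl X$ is of even type, every non-zero invariant differential operator maps the smooth superfunctions on $\cl X$ onto themselves.
\end{Th}

\begin{proof}
The map $\sigma_C(\mu)$ is surjective for generic $\mu$. By \eqref{eq:mult} and Theorem \ref{th:support}, ${}^tD$ is injective on test sections.

As in \ref{par:sections}, view $D$ as a $G$-invariant operator between ordinary bundles, and let $D^*$ be its formal adjoint for invariant Hermitian metrics. Then $DD^*$ is injective on test sections. As in \ref{par:E}, the target bundle of $D$ is a direct summand of $G\times^KE'\cong X\times E'$, for some finite-dimensional $G$-module $E'$. Extend $DD^*$ by the identity on the complement. This gives an element $L$ of the algebra $\cl A$ of $G$-invariant differential operators on $\cl C^\infty(X)\otimes E'$, and $L$ is still injective on test sections.

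The algebra $\cl A$ contains $\mathbb D(X)\otimes\id$, where $\mathbb D(X)$ is the commutative domain of invariant operators on $X$. As a right $\mathbb D(X)$-module, $\cl A$ is finitely generated, because its principal symbols lie in $(S(\ger p_0)\otimes\End E')^K$, which is finite over $S(\ger p_0)^K$. Left multiplication by $L$ is an injective endomorphism of this module, so its cokernel is torsion. Hence $LL'=D_0\otimes\id$ for some $L'\in\cl A$ and some non-zero $D_0\in\mathbb D(X)$. By Helgason's theorem \cite{H73}, $D_0$ is surjective on $\cl C^\infty(X)$. So $L$ is surjective, and therefore $D$ is.

Helgason's theorem is stated for spaces without Euclidean factor. If $X=X'\times\R^k$, we argue as follows. Multiplying $D_0$ by its images under sign changes, we may assume that it involves only even powers of the derivatives $\partial_i$ on $\R^k$. Multiplication by $\sinh x$ identifies the radial functions on hyperbolic three-space $H^3$ with the odd functions on $\R$, and turns the operator $\Delta+1$ into $\partial^2$. Apply Helgason's theorem to $X'\times(H^3)^k$ and average over rotations. This solves $D_0\phi=\chi$ whenever $\chi$ is odd in each Euclidean variable, and every smooth function is a sum of derivatives of such $\chi$.

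Finally, for a non-zero scalar operator in even type, $\sigma_C$ is a scalar polynomial, and it is non-zero by the first part of the proof of Theorem \ref{th:hc}.
\end{proof}

\end{document}
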